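# Abelian properties of automatic sequences are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether the fixed point of a primitive uniform morphism is abelian-square-free. This answers a question of Rao and Rosenfeld. We also prove that no algorithm decides whether the abelian complexity of such a word is $k$-regular, as Parreau, Rigo, Rowland and Vandomme conjectured it always is. In both cases the obstruction is an eigenvalue of modulus one: without one, the abelian complexity is $k$-regular and abelian equivalence of factors is recognized by a finite automaton.

## 1. Introduction

Two words are *$\ell$-abelian equivalent* if every word of length at most $\ell$ occurs equally often in both. The *$\ell$-abelian complexity* $\rho_x^{(\ell)}(n)$ counts the classes of length-$n$ factors of an infinite word $x$. An *$\ell$-abelian $p$-th power* is a product of $p$ equivalent nonempty words. For $\ell=1$ we say *abelian*.

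Ordinary repetitions and factor complexity of automatic sequences can be handled by general algorithms [5]. There have been two programs to do the same for their abelian versions.

**Complexity.** Parreau, Rigo, Rowland and Vandomme [13] proved that the Thue–Morse and period-doubling words have 2-regular 2-abelian complexity. They conjectured that $\rho_x^{(\ell)}$ is $k$-regular for every $k$-automatic $x$, and suggested that a general framework exists. The general algorithms found since then concern bounded abelian complexity [6, 15, 16]. Recently Allouche, Rampersad, Rigo, Shallit and Stipulanti [1] gave a counterexample for $\ell=1$, obtained by coding a ternary fixed point. Their paper also lists the known positive cases.

**Avoidance.** Currie and Rampersad [7] gave an algorithm deciding abelian power-freeness for a class of fixed points. Rao and Rosenfeld [14] extended it to all primitive morphisms with no eigenvalue of modulus one. They asked whether the problem is decidable for every morphism [14, end of §3].

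We show that neither program can be completed. The *matrix* of a morphism $\sigma$ has columns $\psi(\sigma(a))$, where $\psi$ is the Parikh vector.

**Theorem A.** Fix $p\ge2$. From a Diophantine equation one can compute an integer $k$ and a primitive $k$-uniform morphism with a fixed point $x$ such that:

- if the equation has no solution in $\mathbb N$, then $x$ contains no abelian $p$-th power;
- if it has a solution, then $x$ contains an $\ell$-abelian $p$-th power for every $\ell$.

The matrix is annihilated by $X^2(X-1)^2(X-2)(X-3)(X-k)$. Consequently, for all fixed $p\ge 2$ and $\ell\ge1$, it is undecidable whether the fixed point of a primitive uniform morphism avoids $\ell$-abelian $p$-th powers.

**Theorem B.** The following problems are undecidable, and in fact $\Sigma^0_2$-complete.

1. Given a fixed point $x$ of a primitive $k$-uniform morphism whose matrix has rank two and nonzero eigenvalues $k$ and $1$, is $\rho_x^{(1)}$ $k$-regular?
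2. For any fixed $\ell\ge1$: given a uniformly recurrent $k$-automatic word $y$ on three letters, is $\rho_y^{(\ell)}$ $k$-regular?

In particular, the conjecture of [13] fails for every $\ell$, and it fails for fixed points without a coding. In both theorems $k$ can be taken to be a power of $2$, so the words are 2-automatic.

The spectral features in these theorems cannot be removed.

**Theorem C.** Let $x$ be a fixed point of a $k$-uniform morphism $\sigma$ with matrix $M$.

1. If $M$ has no eigenvalue of modulus one, then the set of $(i,j,n)$ such that $x[i,i+n)$ and $x[j,j+n)$ are abelian equivalent is effectively $k$-recognizable. Moreover, $\rho_x^{(1)}$ is $k$-regular.
2. If the morphism induced by $\sigma$ on the length-2 factors of $x$ has no eigenvalue of modulus one, the same conclusions hold for $\ell$-abelian equivalence, for all $\ell\ge2$.
3. If every eigenvalue of $M$ of modulus one is a root of unity with Jordan blocks of size one, then it is decidable whether $x$ avoids abelian $p$-th powers.

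Thus one simple eigenvalue $1$ makes regularity undecidable. For avoidance, Jordan blocks of size one at $1$ are harmless, and blocks of size two give undecidability.

**Standard facts.** Words are indexed from $0$. A subset of $\mathbb N^r$ is *$k$-recognizable* if a finite automaton accepts its base-$k$ expansions, read in parallel. We use the following.

- **(F1)** Recognizable sets are effectively closed under first-order definitions with addition [4].
- **(F2)** If $S\subseteq\mathbb N^2$ is recognizable with finite fibres, then $n\mapsto\#\{i:(i,n)\in S\}$ is $k$-regular [5].
- **(F3)** Regular sequences are closed under integer linear combinations, products and changes of finitely many terms. A sequence with finitely many values is regular if and only if it is automatic [2].
- **(F4)** Words of length at least $\ell$ are $\ell$-abelian equivalent if and only if they have the same prefix of length $\ell-1$ and the same counts of length-$\ell$ factors. They then also have the same suffix of length $\ell-1$ [10].

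## 2. Proof of Theorem C

The splitting into expanding and contracting parts used here is the idea behind the algorithm of [14].

Put $\Psi(m)=\psi(x[0,m))$. For $0\le d<k$,
$$\Psi(km+d)=M\Psi(m)+\psi(\sigma(x_m)[0,d)).$$
Fix integers $c_\nu$. For a tuple $(m_\nu)$ put $v_t=\sum_\nu c_\nu\Psi(\lfloor m_\nu/k^t\rfloor)$. Then $v_t=0$ for large $t$, and
$$v_t=Mv_{t+1}+b_t.$$
The vectors $b_t$ lie in a finite set. An automaton reading the $m_\nu$ from the most significant digit can compute them.

Let $\Pi_-,\Pi_0,\Pi_+$ be the spectral projections for the eigenvalues of modulus less than, equal to and greater than one. If $v_0=0$, then
$$\Pi_-v_t=\sum_{j\ge0}M^j\Pi_-b_{t+j},\qquad \Pi_+v_t=-\sum_{j=1}^{t}M^{-j}\Pi_+b_{t-j},$$
where the inverse is taken on the image of $\Pi_+$. Both sums have computable uniform bounds.

**(1)** Here $\Pi_0=0$, so $v_0=0$ confines every $v_t$ to a computable finite set. An automaton stores $v_t$, rejects if it leaves that set, and accepts if $v_0=0$. Apply this to $\Psi(i+n)-\Psi(i)-\Psi(j+n)+\Psi(j)$. By (F1), the set of $(i,n)$ such that $i$ is the first occurrence of its abelian class is recognizable. Now apply (F2).

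**(2)** The sequence of length-$\ell$ factors of $x$ is fixed by the morphism $\sigma_\ell$ sending a factor $w$ to the first $k$ length-$\ell$ factors of $\sigma(w)$. Let $M_\ell$ be its matrix. If $k^t\ge\ell$, then $\sigma_\ell^t(w)$ depends only on the first two letters of $w$. So $M_\ell^t=BC$ and $M_2^t=CB$ for some $B$, where $C$ is truncation to two letters. Hence $M_\ell$ has no eigenvalue of modulus one. Apply (1) to $\sigma_\ell$, and use (F4), (F1) and (F2).

**(3)** Now $\Pi_0$ is rational, and $M^h\Pi_0=\Pi_0$ for some $h\ge1$. If $v_0=0$, the vectors $(1-\Pi_0)v_t$ are bounded and lie in a lattice, so an automaton can store them.

Build an automaton checking that $m_0<\dots<m_p$ is an arithmetic progression and that $1-\Pi_0$ kills every second difference of $\Psi(m_0),\dots,\Psi(m_p)$. Pad inputs to a length divisible by $h$, so that the automaton knows $t\bmod h$. Label each transition with the corresponding vectors $M^t\Pi_0b_t$. An abelian $p$-th power exists exactly when some accepting path has total label zero. This is decidable by Parikh's theorem [12]. ∎

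## 3. Proof of Theorem A

### 3.1 Encoding an equation

**Lemma 1.** From a Diophantine equation one can compute a square matrix $J$ over $\mathbb N$ with $(J-1)^2(J-2)=0$, and integer vectors $w_0,\dots,w_g$, with the following property. The equation is solvable in $\mathbb N$ if and only if there are $n\ge1$, integers $0\le t_1<\dots<t_n$ and indices $s_1,\dots,s_n$ such that
$$\sum_{i=1}^n J^{t_i}w_{s_i}=0,\qquad s_i\ne0\ \text{ for all } i\ge2. \tag{1}$$

*Proof.* Using new variables and $2\xi\eta=(\xi+\eta)^2-\xi^2-\eta^2$, rewrite the equation as a system over $\mathbb N$ of linear equations and equations $\eta=\xi^2$. By adding variables, arrange that every variable occurs in an equation of the second kind.

Put $T_s=\{t_i:s_i=s\}$. For a finite set $T$, write $\Sigma T$ for its sum and $E(T)=\sum_{t\in T}2^t$. We take $J$ block diagonal. For any integers $a_s,b_s$:

- a block $(1)$ can impose $\sum_s a_s|T_s|=0$;
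- a block $(2)$ can impose $\sum_s a_sE(T_s)=0$;
- a block $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, with entries $(b_s,a_s)$ in $w_s$, imposes both $\sum_s(a_s\Sigma T_s+b_s|T_s|)=0$ and $\sum_s a_s|T_s|=0$.

Give each variable its own nonzero index $s$, and represent it by $|T_s|$. Impose the linear equations, representing the constant $1$ by $|T_0|$. For each equation $\eta=\xi^2$, introduce five new indices, call their sets $A,B,C,U,V$, and impose
$$|A|=|B|=|C|=|T_0|,\qquad |U|=|V|=\xi,$$
$$2E(A)+E(U)=E(B),\qquad 2E(B)+E(V)=E(C),\qquad \Sigma V-\Sigma U=\eta+\xi.$$

Suppose (1) holds, so that $|T_0|\le1$. If $T_0$ were empty, these equations would make all the sets empty, contrary to $n\ge1$. So $|T_0|=1$, and $A,B,C$ are singletons $\{a\},\{b\},\{c\}$. Uniqueness of binary expansions gives $a<b<c$, $U=\{a+1,\dots,b-1\}$ and $V=\{b+1,\dots,c-1\}$. Thus $V$ is the translate of $U$ by $\xi+1$, and $\eta=\xi^2$.

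Conversely, given a solution, take $T_0=\{0\}$ and place sets of the required sizes and shapes in disjoint intervals of positive integers. ∎

### 3.2 The morphism

We take a product of several morphisms, called *tracks*. The *guards* confine abelian powers to a prescribed family. The *counter* evaluates the sum in (1) on that family. Two *anchors* enforce the condition on the index $0$.

For large $k$, choose intervals of digits in the following left-to-right order, with at least five digits between consecutive intervals:
$$\{0\},\quad I_0,\dots,I_g,\quad H_0,\ H_*,\ H_1,\dots,H_{p+1},\quad\{k-1\}.$$
Here $I_s=\{\alpha_s,\dots,\alpha_s+p\}$ and $|H_j|=3$. The size of $H_*$ is specified below.

Each track is a $k$-uniform morphism. Its image of a letter $a$ depends on $a$ only in one interval of digits, called its *hole*.

**Guard $j$, for $0\le j\le p+1$.** The letters are digits. The hole $H_j$ is filled with $aaa$. Any other digit $d$ carries $\gamma(d)$, where $\gamma(d)=\alpha_s$ if $\alpha_s\le d<\alpha_s+p$, and $\gamma(d)=d$ otherwise. We identify guard letters with unit vectors in $\mathbb Z^k$.

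**Counter.** Write $w_s=w_s^+-w_s^-$ with $w_s^\pm$ nonnegative. For $0\le\nu<p$, digit $\alpha_s+\nu$ carries the vector $\nu w_s^++(p-\nu)w_s^-$. All other digits outside the hole $H_*$ carry $0$. The alphabet consists of these vectors and the unit vectors. The hole is filled with a word of unit vectors and zeros whose sum is $Ja$. Take $H_*$ long enough for this to be possible for every letter.

**Anchor $+$.** The alphabet is $\{0,1\}$. The hole $\{0\}$ carries $a$, digit $\alpha_0+p$ carries $1$, and all other digits carry $0$.

**Anchor $-$.** The alphabet is $\{0,-1\}$. The hole $\{k-1\}$ carries $a$, digit $\alpha_0-1$ carries $-1$, and all other digits carry $0$.

Let $\sigma$ be the product morphism. Let $x$ be its fixed point starting with the letter $0$ in every track, and restrict $\sigma$ to the letters of $x$. Every image $\sigma(a)$ has $x_1$ at position $1$, and $\sigma(x_1)$ begins with $x_0$. Hence $\sigma$ is primitive.

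Let $\Phi(w)$ record the length of a word $w$ and the sum of its letters in each track. We also regard $\Phi$ as a linear map on Parikh vectors. The Parikh vectors of the separate tracks of $\sigma(w)$ are linear functions of $\Phi(w)$. Since the holes are disjoint, they in turn determine $\psi(\sigma^2(w))$ linearly. So, for some linear map $B$,
$$M^2=B\Phi. \tag{2}$$
Also $\Phi M=\widetilde M\Phi$, where $\widetilde M$ is block triangular with diagonal blocks $(k)$ and $3I\oplus J\oplus(1)\oplus(1)$. The polynomial $q=(X-1)^2(X-2)(X-3)(X-k)$ annihilates $\widetilde M$. Therefore $M^2q(M)=Bq(\widetilde M)\Phi=0$.

### 3.3 Progressions

A *progression* is a tuple $\mathbf m=(m_0,\dots,m_p)\in\mathbb N^{p+1}$ with constant difference, which may be negative or zero. Adding an integer to $\mathbf m$ means adding it to each entry.

For a track, let $S(m)$ be the sum of its first $m$ letters in $x$. The *defect* of $\mathbf m$ is
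$$\Delta(\mathbf m)=\big(S(m_{\nu-1})-2S(m_\nu)+S(m_{\nu+1})\big)_{1\le\nu<p}.$$
We write $\Delta_j,\Delta_*,\Delta_\pm$ for the guards, counter and anchors. All defects vanish at the cut points of an abelian $p$-th power of $x$. Defects are unchanged when an affine function of $m$ is added to $S$.

The next two lemmas use divisibility in the spirit of Dekking [8]. For $0\le r<k^t$, let $c_j(t,r)$ count the integers in $[0,r)$ whose $t$ base-$k$ digits all lie in $H_j$. Thus $0\le c_j(t,r)\le3^t$.

**Lemma 2.** Let $\mathbf m=k^t\mathbf n+r$, with $0\le r<k^t$, and put $c=c_j(t,r)$. Then
$$\Delta_j(\mathbf m)=(3^t-c)\Delta_j(\mathbf n)+c\,\Delta_j(\mathbf n+1).$$
If $\Delta_j(\mathbf m)=0$, then $c<3^t$ implies $\Delta_j(\mathbf n)=0$, and $c>0$ implies $\Delta_j(\mathbf n+1)=0$.

*Proof.* The $t$-th iterate of the guard copies $a$ to the $3^t$ positions whose digits all lie in $H_j$. Elsewhere it is independent of $a$. So $S(k^tn+r)$ equals $3^tS(n)+c\,(S(n+1)-S(n))$ plus an affine function of $n$. This proves the formula.

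If $\Delta_j(\mathbf m)=0$, then $3^t\Delta_j(\mathbf n)=-c\eta$, where $\eta=\Delta_j(\mathbf n+1)-\Delta_j(\mathbf n)$. The entries of $\eta$ lie in $\{0,\pm1,\pm2\}$. If $0<c<3^t$, divisibility forces $\eta=0$, so both defects vanish. The cases $c=0$ and $c=3^t$ are immediate. ∎

Say that $\mathbf n$ *sits on $I_s$* if its residues modulo $k$ list $I_s$ in increasing or decreasing order.

**Lemma 3.** Suppose the difference of $\mathbf n$ is not divisible by $k$, no residue of $\mathbf n$ lies in $H_j$, and $\Delta_j(\mathbf n)=0$. Then $\mathbf n$ sits on some $I_s$.

*Proof.* Let $G(n)$ be the sum of the guard letters at the positions below $n$ whose residues are outside $H_j$. Each complete hole contributes a multiple of $3$, so $S(n_\nu)\equiv G(n_\nu)\pmod3$.

Extend $G$ to $\mathbb Z$ by $G(n+k)=G(n)+G(k)$. Its second differences along $\mathbf n$ are unchanged if we change the difference $D$ of $\mathbf n$ by a multiple of $k$. Reversing the order if necessary, we may assume $0<D\le k/2$.

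Each interval $[n_{\nu-1},n_{\nu+1})$ now has distinct residues. Suppose it contained a residue $d$ outside $H_j$ and outside every $[\alpha_s,\alpha_s+p)$. No other residue outside $H_j$ carries the letter $d$. So the $d$-coordinate of that second difference of $G$ would be $\pm1$, which is nonzero modulo $3$.

Hence $[n_0,n_p)$ contains no such residue. Since $n_0\bmod k\notin H_j$, this interval lies, modulo $k$, in a single $[\alpha_s,\alpha_s+p)$. Its length is $pD$, so $D=1$ and the two intervals coincide. ∎

A *step* from $\mathbf m$ to $\mathbf m'$ consists of data $t,r,s,\epsilon$, with $0\le r<k^t$ and $\epsilon\in\{0,1\}$, such that
$$\mathbf m=k^t\mathbf n+r,\qquad \mathbf n+\epsilon=k\mathbf m'+\boldsymbol\alpha,\qquad c_j(t,r)=\epsilon3^t\ \text{ for all }j.$$
Here $\boldsymbol\alpha$ lists $I_s$ in increasing or decreasing order. Then $\mathbf m'$ is a progression with smaller maximum than $\mathbf m$.

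**Lemma 4.** Every nonconstant progression whose guard defects vanish admits a step.

*Proof.* Let $k^t$ be the largest power of $k$ dividing its difference, and write $\mathbf m=k^t\mathbf n+r$. Modulo $k$, each of the $p+1$ pairs $\{n_\nu,n_\nu+1\}$ meets at most one of the $p+2$ guard holes. Choose a guard whose hole meets none of them. By Lemmas 2 and 3, $\mathbf n+\epsilon$ sits on some $I_s$ for some $\epsilon\in\{0,1\}$.

It follows that the other shift $\mathbf n+1-\epsilon$ avoids all guard holes and sits on no $I_{s'}$. By Lemma 3, its defect is nonzero for every guard. Lemma 2 now gives $c_j(t,r)=\epsilon3^t$ for every $j$. ∎

**Lemma 5.** For any step and any $\delta\in\{0,1\}$,
$$\Delta_j(\mathbf m)=3^{t+1}\Delta_j(\mathbf m'),\qquad \Delta_*(\mathbf m)=J^tw_s+J^{t+1}\Delta_*(\mathbf m'),$$
$$\Delta_+(\mathbf m+\delta)=\Delta_+(\mathbf m'+1)+b_+,\qquad \Delta_-(\mathbf m)=\Delta_-(\mathbf m')+b_-.$$
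The counter formula holds in each of the $p-1$ components. Each of $b_\pm$ is zero or a unit vector, and

- $b_+\ne0$ exactly when $s=0$, $\epsilon=0$ and $r+\delta>0$;
- $b_-\ne0$ exactly when $s=0$ and $\epsilon=1$.

*Proof.* Lemma 2 gives $\Delta_j(\mathbf m)=3^t\Delta_j(\mathbf n+\epsilon)$.

The $t$-th iterate of the counter depends on its argument only at positions whose digits all lie in $H_*$. Recall that $H_*$ lies between $H_0$ and $H_1$. If $\epsilon=0$, all these positions are at least $r$, because $c_0(t,r)=0$. If $\epsilon=1$, they are all below $r$, because $c_1(t,r)=3^t$. Hence $\Delta_*(\mathbf m)=J^t\Delta_*(\mathbf n+\epsilon)$.

The interval $I_s$ precedes the guard and counter holes. On $[\alpha_s,\alpha_s+p)$, the guard letters are constant and consecutive counter letters differ by $w_s$. Thus $\Delta_j(\mathbf n+\epsilon)=3\Delta_j(\mathbf m')$ and $\Delta_*(\mathbf n+\epsilon)=w_s+J\Delta_*(\mathbf m')$.

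For the anchors we have
$$S_+(m)=S_+(\lceil m/k\rceil)+\#\{0\le i<m:i\equiv\alpha_0+p \bmod k\},$$
$$S_-(m)=S_-(\lfloor m/k\rfloor)-\#\{0\le i<m:i\equiv\alpha_0-1\bmod k\}.$$
The counting terms have zero defect on progressions whose difference is divisible by $k$. So $\Delta_-(\mathbf m)=\Delta_-(\mathbf n)$ and $\Delta_+(\mathbf m+\delta)=\Delta_+(\mathbf n+\delta')$, where $\delta'=\min(1,r+\delta)$.

Apply the two identities once more. For anchor $+$, the cut points enclose the $p$ digits starting at $\alpha_s+\delta'-\epsilon$. These include $\alpha_0+p$ exactly when $s=0$ and $\delta'-\epsilon=1$. It is then the last of them, and contributes a unit vector.

For anchor $-$, the enclosed digits start at $\alpha_s-\epsilon$. They include $\alpha_0-1$ exactly when $s=0$ and $\epsilon=1$. It is then the first of them, and its letter $-1$ contributes a unit vector. ∎

### 3.4 Completion of the proof

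Suppose $x$ contains an abelian $p$-th power, with cut points $\mathbf m$. By Lemmas 4 and 5, a sequence of $n\ge1$ steps leads from $\mathbf m$ to a constant progression, whose defects vanish. Let $s_1,\dots,s_n$ be the indices of these steps. The counter formula gives $\sum_iJ^{t_i}w_{s_i}=0$ for some $0\le t_1<\dots<t_n$.

Apply the anchor formulas with $\delta=0$ at the first step and $\delta=1$ at all later steps. All the $b_\pm$ are nonnegative and their totals are zero, so they all vanish. A later step with $s_i=0$ would make one of them nonzero. Thus (1) holds, and the equation is solvable.

Conversely, suppose (1) holds. Put $m_\nu=\sum_ik^{t_i}(\alpha_{s_i}+\nu)$. This increasing progression reduces to $\mathbf 0$ by steps with $r=\epsilon=0$. By Lemma 5, all its defects vanish. So the words $Y_\nu=x[m_{\nu-1},m_\nu)$ have the same value of $\Phi$. By (2), the adjacent factors $X_\nu=\sigma^2(Y_\nu)$ are abelian equivalent.

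It remains to obtain $\ell$-abelian equivalence. The first letter of $\sigma(a)$ depends only on the $+$ coordinate of $a$, and the last only on its $-$ coordinate. The $+$ coordinate of $x_m$ is nonzero exactly when the last nonzero digit of $m$ is $\alpha_0+p$. The $-$ coordinate of $x_{m-1}$ is nonzero exactly when that digit is $\alpha_0$.

So every $Y_\nu$ begins with $+$ coordinate $0$ and ends with $-$ coordinate $0$. The $X_\nu$ therefore share their first letter and their last letter.

For a factor $ab$ of $x$, the $-$ coordinate of $a$ and the $+$ coordinate of $b$ are never both nonzero. Hence the counts of length-2 factors straddling two images in $\sigma(X_\nu)$ are determined by the Parikh vector and end letters of $X_\nu$. It follows that the words $\sigma(X_\nu)$ are 2-abelian equivalent. For $k^t\ge\ell$, the words $\sigma^{t+1}(X_\nu)$ are $\ell$-abelian equivalent, since a factor of length at most $\ell$ meets at most two blocks $\sigma^t(a)$.

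Undecidability follows from Matiyasevich's theorem that solvability of Diophantine equations in $\mathbb N$ is undecidable [11]. ∎

## 4. Proof of Theorem B

We build a word whose abelian classes are described by a finite type and one integer weight. Away from their extremes, the weights fill an interval, except for a gap that appears when the length encodes a halting computation.

Put $I(t)=\mathbb Z\cap[-t,t]$. Let $[w]_k$ be the integer with base-$k$ expansion $w$.

### 4.1 A weighted automaton

For a nondeterministic finite automaton with transition weights in $\{-1,0,1\}$, let $W(w)$ be the set of total weights of accepting paths on $w$. The next lemma is the classical method of invalid computations; compare [3, 9].

**Lemma 6.** From a deterministic counter machine one can compute such an automaton, with one initial state, which is also final, such that for all $w$
$$I(|w|)\setminus\{0\}\subseteq W(w)\subseteq I(|w|).$$
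The language $Z=\{w:0\notin W(w)\}$ is finite if the machine halts on finitely many inputs, and is not regular otherwise.

*Proof.* Assume the initial instruction is not a halt. Encode a configuration by its instruction label followed by the counters in unary. Let $Z$ be the set of concatenations of configurations that form a halting run on some input. There is one such word for each halting input. If there are infinitely many, pumping the input block shows that $Z$ is not regular.

A word outside $Z$ either violates a regular condition or updates some counter incorrectly. The regular conditions concern the format, the first and last configurations, and the succession of labels, including zero tests. Accept violations of these with weight zero.

An incorrect update means that one of two corresponding unary blocks is longer than the other by at least $j$. Here $j\in\{0,1,2\}$ is determined by the prescribed update and the direction of the error. Guess the two blocks. Give weight $1$ to all letters of the supposedly shorter one. Give weight $-1$ to a guessed set of letters of the other, omitting at least $j$ of them. Total weight zero is possible exactly when this error is present.

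Finally, add a branch whose first weight is $1$ and whose later weights are freely $0$ or $1$, together with its negative. These supply all nonzero values. Join all branches at a new initial state, and declare it final. ∎

Let $Q$ be the state set, $A$ the initial state and $Q_f$ the set of final states. Remove inaccessible states. Rename the input letters so that the input alphabet $\Sigma$ consists of positive multiples of $10$, and put $P=100\max\Sigma$.

### 4.2 The morphism

The alphabet is $Q\sqcup\{L,R,B,u,v,\#\}$. Give $u$ weight $1$, $v$ weight $-1$, and all other letters weight $0$. Write $\omega$ for weight.

The image $\sigma(a)$ has length $k$ and consists of the following four parts, in order. A *cell* is a block of length $P$.

**(a) Transition cells.** There is one cell for each transition from $q$ to $q'$ with input $e$ and weight $\epsilon$. Put $o=P/2$. The cell is filled with $L$, except as follows.

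- The letter $q'$ is at position $o$ if $a=q$, at $o+1$ if $a=R$, and at $o-1$ otherwise.
- The letter $B$ is at $o+e$ if $a=B$, at $o+e+2$ if $a=R$, and at $o+e-2$ otherwise.
- If $\epsilon=1$, then $u,v$ are at $o+e-3,\ o+e+3$. If $\epsilon=-1$, they are at $o-3,\ o+3$.

**(b) Mixing cells.** A *pattern* is a word of length $P$ in $\{L,R,A,B,uLv,uRv\}^*$ that begins and ends with $L^{P/5}$. A pair of patterns $(X,Y)$ is *admissible* unless, for some $i$ and some $e\in\Sigma$, at least one of them has $A$ at $i$ and at least one has $B$ at $i+e$. A cell of kind $(X,Y)$ contains $Y$ if $a=R$, and $X$ otherwise.

We use a sequence of cells of admissible kinds in which

- all kinds occur equally often;
- every ordered pair of kinds occurs at every cell distance $j$ with $1\le j\le k/(2P)+1$.

Such a sequence exists and fits for all large $k$. Indeed, choose $\lfloor0.9k/P\rfloor$ kinds independently and uniformly. Each distance offers $\Omega(k)$ disjoint pairs of cells, so each of the $O(k)$ requirements fails with exponentially small probability. With probability tending to one, appending $o(k)$ cells equalizes the counts. A suitable $k$ and sequence can thus be found by search.

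**(c) Marker.** After enough letters $L$ to make the total length $k$, put $LL\#$ if $a\in Q_f$, put $\#LL$ if $a=B$, and put $L\#L$ otherwise. Let $\pi$ be the middle position of this block.

**(d) Ending.** Put $uLL$ if $a=u$, put $uvv$ if $a=v$, put $uLv$ if $a=R$, and put $uvL$ otherwise.

Every image contains every letter and begins with $L$. So $\sigma$ is primitive and has a fixed point $x$. Admissibility is symmetric in $X$ and $Y$, so the Parikh vector of part (b) does not depend on $a$. Hence
$$\psi(\sigma(a))=c+\omega(a)z,\qquad z=\psi(L)-\psi(v),$$
where $c$ has length $k$ and weight $0$. Since $z$ has length $0$ and weight $1$, the matrix has rank two, with nonzero eigenvalues $k$ and $1$.

Put $F(m)=\omega(x[0,m))$ and $f(a,d)=\omega(\sigma(a)[0,d))$. For $0\le d<k$,
$$F(km+d)=F(m)+f(x_m,d),\qquad f(a,d)\in\{0,1\}. \tag{3}$$

### 4.3 Sets of weights

For $n\in\mathbb Z$ define
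$$V_{a,b}(n)=\{F(m+n)-F(m): m,m+n\ge0,\ x_m=a,\ x_{m+n}=b\},$$
$$U(n)=\bigcup_{q\in Q_f}V_{q,B}(n),\qquad T(n)=\min\{t\ge0:|n|\le k^t\}.$$
By (3),
$$V_{a,b}(n)=\bigcup\big(V_{a',b'}(n')+f(b',d')-f(a',d)\big), \tag{4}$$
where the union is over all choices with $\sigma(a')_d=a$, $\sigma(b')_{d'}=b$ and $n=kn'+d'-d$.

**Lemma 7.** For $e\in\Sigma$ and $q'\in Q$,
$$V_{q',B}(kn+e)=\bigcup\big(V_{q,B}(n)+\epsilon\big),$$
where the union is over the transitions from any $q$ to $q'$ with input $e$, and $\epsilon$ is the weight of the transition. Moreover, $U([1w]_k)=W(w)$ for all $w\in\Sigma^*$.

*Proof.* Suppose $\sigma(a')_d=q'$, $\sigma(b')_{d'}=B$ and $d'-d\equiv e\pmod k$. The margins of the cells force $d,d'$ into one cell, with $d'-d=e$. Admissibility rules out a mixing cell.

In a transition cell with input $e_1$, we have $d'-d=e_1+i-j$ with $i\in\{0,\pm2\}$ and $j\in\{0,\pm1\}$. This is a multiple of $10$ only if $i=j=0$. So $e_1=e$, the letter $a'$ is the source of the transition, and $b'=B$. The weight difference in (4) is then $\epsilon$. This proves the formula.

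The only factor $qB$ of $x$ with $q\in Q$ is $AB$. So $V_{A,B}(1)=\{0\}$, and $V_{q,B}(1)=\emptyset$ for $q\ne A$. The last claim follows by induction on $|w|$. ∎

**Lemma 8.** Let $a,b\in\{L,R,A,B\}$ and $n\ne0$. Exclude the case $(a,b)=(A,B)$ with $n\bmod k\in\Sigma$, and the case $(a,b)=(B,A)$ with $(-n)\bmod k\in\Sigma$. Then
$$V_{a,b}(n)\supseteq I(\max(0,T(n)-2)).$$

*Proof.* Write $n=kn'+e$ with $|e|\le k/2$, taking $n'=0$ if $|n|\le k/2$. Write $e=jP+i'-i$ with $i,i'\in[P/4,3P/4]$. Let $X$ be the pattern with $a$ at $i$ and $L$ elsewhere. Let $Y$ be the pattern with $b$ at $i'$ and $L$ elsewhere.

If $j=0$, use a cell of kind $(X,Y)$, which is admissible by the exclusions. Otherwise use cells of kinds $(X,X)$ and $(Y,Y)$ at signed distance $j$. In both cases (4) gives
$$V_{a,b}(n)\supseteq V_{L,R}(n').$$
For $(a,b)=(L,R)$ we may also surround either chosen letter by $u$ and $v$. This gives
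$$V_{L,R}(n)\supseteq V_{L,R}(n')+\{-1,0,1\}.$$

If $0<|n|\le k/2$, then $0\in V_{a,b}(n)$. For $j\ne0$, the two cells above show this inside $\sigma(L)$. For $j=0$, use a cell of kind $(X',X')$, where $X'$ has both $a$ at $i$ and $b$ at $i'$.

Iterate $n\mapsto n'$ until reaching a nonzero integer of absolute value at most $k/2$. If this takes $h$ iterations, then $|n|\le k^{h+1}$. The inclusions above give $V_{a,b}(n)\supseteq I(\max(0,h-1))$. ∎

**Lemma 9.** If $Z$ is finite, then for all but finitely many $n\in\mathbb Z$, the set $U(n)$ is empty or contains $I(T(n)-3)$.

*Proof.* Write $n=k^{|w|}n_1+[w]_k$ with $w\in\Sigma^*$ and $n_1\bmod k\notin\Sigma$. If $n_1=0$, then $U(n)$ is empty by Lemma 7. Otherwise Lemmas 7 and 8 give
$$U(n)\supseteq I(t)+W(w),\qquad t=\max(0,T(n_1)-2).$$
The right side is $I(t+|w|)$ unless $t=0$ and $w\in Z$. That exception covers finitely many $n$. Finally, $T(n)\le T(n_1)+|w|+1$. ∎

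### 4.4 Equivalence classes

We treat both parts of Theorem B together, studying $\rho=\rho_y^{(\ell)}$ for a word $y=\phi(x)$.

**For part 1**, take $\ell=1$ and $\phi=\sigma$, so that $y=x$. The *type* of a factor is its Parikh vector modulo $\mathbb Zc+\mathbb Zz$, and its *weight* is $\omega$.

**For part 2**, assume $k\ge100\ell$ and put $\pi=10\ell$. Let $\phi(a)\in\{0,1,\#\}^k$ consist of zeros, except for:

- a $\#$ at $\pi+1$ if $a\in Q_f$, at $\pi-1$ if $a=B$, and at $\pi$ otherwise;
- a $1$ at $20\ell$ if $a\notin\{v,R\}$;
- a $1$ at $30\ell$ if $a\in\{u,R\}$.

Then $|\phi(a)|_1=1+\omega(a)$, and $y$ is $k$-automatic and uniformly recurrent. The *weight* of a factor $w$ of length $N$ is $|w|_1-\lfloor N/k\rfloor$. Its *type* consists of its prefix and suffix of length $\ell-1$, together with $|w|_\#-\lfloor N/k\rfloor$.

In both cases the following four properties hold.

**(P1)** *Factors of the same length $N\ge\ell$ are equivalent exactly when they have the same type and weight.*

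In part 1, a vector in $\mathbb Zc+\mathbb Zz$ of length and weight zero is zero. In part 2, a factor of length $\ell$ has at most one nonzero letter. So the letter counts and the two end words determine the counts of length-$\ell$ factors, and (F4) applies.

**(P2)** *Consider $y[km+d,km'+d')$, where $0\le d,d'<k$, and put $a=x_m$, $b=x_{m'}$. Its type depends only on $(a,d,b,d')$. Its weight is $F(m')-F(m)+\epsilon$, where $\epsilon$ depends only on $(a,d,b,d')$.*

This follows from the definitions. In particular there are finitely many types, and $|\epsilon|\le C$ for a constant $C$.

**(P3)** *In (P2), the letter $a$ can be replaced by $L$ or $R$ without changing the type, unless $|d-\pi|\le2\ell$ and $a\in Q_f\cup\{B\}$. When $|d-\pi|\le2\ell$, all $a\in Q_f$ give the same type and the same $\epsilon$. The same holds for $b$ and $d'$.*

In part 1, compare the Parikh vectors of the prefixes $\sigma(a)[0,d)$. In a transition cell, a letter in its middle position is counted just as it is for $L$ or for $R$. In the mixing part, every letter other than $R$ behaves as $L$. The marker block gives the stated exceptions. In the ending, the proper prefixes for $u$ agree with those for $R$, and those for $v$ agree with those for $L$.

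In part 2, a cut is within distance $\ell$ of at most one of the two slots for $1$. In each slot, $\phi(L)$ and $\phi(R)$ take the two possible values. All letters of $Q_f$ have the same image.

**(P4)** *The factors of length $kn-1$ with $n+1$ markers share one type, which no other factor of that length has. Their weights form a fixed translate of $U(n)$.*

Such a factor must begin at the marker in the image of a letter of $Q_f$, and end at the marker in an image of $B$, exactly $n$ blocks later. Also, type and length determine the number of markers. In part 1 this holds because the functional $k|w|_\#-|w|$ vanishes on $c$ and $z$.

### 4.5 Completion of the proof

For a constant $K$, let $\hat\rho(N)$ count the pairs $(\tau,s)$ such that the type $\tau$ occurs at length $N$, and either $s\in I(T(N)-K)$ or some factor of length $N$ has type $\tau$ and weight $s$. Thus $\hat\rho$ is $\rho$ with all interior gaps filled.

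**The sequence $\hat\rho$ is $k$-regular.** Put $T=T(N)$. In (P2) we have $0\le m'-m\le k^T$. Applying (3) $T$ times writes $F(m')-F(m)$ as a sum of $T+1$ terms in $\{-1,0,1\}$. The top term is $0$ or the weight of one letter. An automaton reading $m,m',k^T$ from the most significant digit can compute these terms.

Each of the two quantities $T+1\pm(F(m')-F(m))$ is therefore a sum of nonnegative terms. A finite automaton can test whether it equals a given constant. By (F1), for each type $\tau$, each integer $j$ and each sign, the set of $N$ at which $(\tau,\pm(T(N)-j))$ occurs is recognizable. So is the set of $N$ at which $\tau$ occurs.

All weights satisfy $|s|\le T+1+C$, so only finitely many $j$ matter outside $I(T-K)$. For large $N$, therefore,
$$\hat\rho(N)=a_1(N)\,\big(2T(N)-2K+1\big)+a_2(N)$$
with $a_1,a_2$ automatic. The sequence $T$ is regular by (F2), since it counts the powers of $k$ below $N$. So $\hat\rho$ is regular by (F3).

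Now take any factor of large length $N$, written as in (P2), and put $n=m'-m$. Then $T(n)\ge T(N)-2$. By (P3) and Lemma 8, the weights of the length-$N$ factors of its type contain a translate, by at most $C$, of one of the following:

1. the interval $I(T(n)-2)$;
2. the set $U(n)$, which is then nonempty;
3. the set $-U(-n)$, which is then nonempty and contains $V_{B,A}(n)$.

Cases 2 and 3 are needed only when both $d$ and $d'$ are within $2\ell$ of $\pi$.

**If $Z$ is finite, then $\rho$ is regular.** Take $K=C+5$. By Lemma 9, for large $N$ every type that occurs has all the weights in $I(T(N)-K)$. By (P1), $\rho(N)=\hat\rho(N)$ for all large $N$.

**If $\rho$ is regular, then $Z$ is a regular language.** Keep $K=C+5$, and consider $N=k[1w]_k-1$ for long $w\in\Sigma^*$. In cases 2 and 3 we must have $n=[1w]_k$. In case 3, Lemma 8 applies to $V_{B,A}(n)$, because $(-n)\bmod k\notin\Sigma$. In case 2, $U(n)=W(w)$ by Lemma 7, and $|w|\ge T(N)-2$.

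So each type misses at most one weight in $I(T(N)-K)$, and misses none if $w\notin Z$. If $w\in Z$, the type in (P4) does miss one. Hence $\hat\rho(N)-\rho(N)$ is bounded on these $N$, and for long $w$ it is nonzero exactly when $w\in Z$.

Multiply $\hat\rho-\rho$ by the indicator of the recognizable set $\{k[1w]_k-1:w\in\Sigma^*\}$. The product is regular and bounded, so it is automatic by (F3). Its support is recognizable, and therefore $Z$ is a regular language.

By Lemma 6, $\rho$ is $k$-regular if and only if the counter machine halts on finitely many inputs. That problem is $\Sigma^0_2$-complete [17]. Conversely, $\rho$ is computable, and regularity says that some integer linear representation agrees with it at every argument. This is a $\Sigma^0_2$ statement. ∎

## 5. What remains open

The alphabets in Theorem A and Theorem B(1) grow with the instance. We do not know whether those problems stay undecidable for fixed points over a fixed alphabet. Our results also leave open the avoidance problem for diagonalizable matrices with an eigenvalue of modulus one that is not a root of unity.
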